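\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=0.9in]{geometry}

\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Set}[2]{\{#1~\vert~#2\}}
\newcommand{\seq}[2]{\langle #1~\vert~#2\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem*{claim*}{Claim}

\title{Weak Compactness, Generic Filters, and Ramsey Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

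\begin{document}

\begin{abstract}
We determine, in every dimension, how many colours can be tolerated in the partition characterization of weak compactness. There is an explicit sequence $t_2=2$, $t_3=20$, $t_4=776,\ldots$ with the following two properties. If every colouring of the $n$-element subsets of an uncountable cardinal $\kappa$ with fewer than $\kappa$ colours takes fewer than $t_n$ values on some set of size $\kappa$, then $\kappa$ is weakly compact. In contrast, relative to a weakly compact cardinal, it is consistent that $t_n$ values can be achieved for all $n$ at an inaccessible cardinal that is not weakly compact.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out how far a characterization of a large cardinal property can be weakened before it starts to describe something else. For characterizations through filters on small models of set theory, Holy and L\"ucke investigated this systematically in \cite{HL}, by varying the amenability and the normality of the filters. Weak compactness turns out to be particularly robust, for it arises from many different choices of these parameters. We solve the corresponding problem for the partition characterization of weak compactness. Here, the parameters are the dimension of the colourings and the number of colours that are allowed to survive.

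\subsection{Ramsey degrees}

We write $\kappa\to[\kappa]^n_{\theta,t}$ if for every $c:[\kappa]^n\to\theta$, there is $X\in[\kappa]^\kappa$ such that $c$ takes at most $t$ values on $[X]^n$. As usual, $\kappa\to[\kappa]^n_\theta$ states that every such colouring omits a colour on some $X\in[\kappa]^\kappa$.

\begin{definition}
Given an uncountable cardinal $\kappa$ and $0<n<\omega$, the \emph{Ramsey degree} $d_n(\kappa)$ is the least $t<\omega$ such that $\kappa\to[\kappa]^n_{\theta,t}$ holds for all $\theta<\kappa$. If there is no such $t$, we set $d_n(\kappa)=\infty$.
\end{definition}

For $n\geq2$, we have $d_n(\kappa)=1$ if and only if $\kappa$ is weakly compact. The problem whether square bracket relations at an inaccessible cardinal already imply weak compactness goes back to Erd\H{o}s and Hajnal (see \cite{EH} and \cite{EHMR}). The following results are relevant to it.
\begin{itemize}
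\item Colourings of Sierpi\'nski's kind provide finite lower bounds. For example, Galvin and Shelah \cite{GS} obtain $n!(n-1)!$ unavoidable colours at uncountable cardinals up to the continuum.
\item By results of Todor\v{c}evi\'c (see \cite{To87} and \cite{To07}), if a regular uncountable cardinal $\kappa$ is not weakly compact in $\mathrm L$, then $d_2(\kappa)=\infty$.
\item Kunen \cite{Ku} constructed a model with an inaccessible cardinal $\kappa$ that is not weakly compact, but becomes so in a further forcing extension. Several consequences of weak compactness hold in this model (see \cite{CL} and \cite{Zh2}). However, it contains a $\kappa$-Souslin tree, and such a tree yields $\kappa\not\to[\kappa]^2_\kappa$.
\end{itemize}
For recent work on other square bracket relations, see \cite{Sh26} and \cite{TZ}.

\subsection{The threshold}

In Section \ref{section:basic}, we define a number $t_n$ by counting certain finite trees with additional structure. The first values are shown in Table \ref{table}. The following theorem summarizes our results.

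\begin{theorem}\label{theorem:main}
\begin{enumerate}
\item If $\kappa$ is an uncountable cardinal, $2\leq n<\omega$ and $d_n(\kappa)<t_n$, then $\kappa$ is weakly compact.
\item If $\kappa$ is weakly compact, then there is a forcing extension in which $\kappa$ is inaccessible, $\kappa$ is not weakly compact, and $d_n(\kappa)=t_n$ holds for all $0<n<\omega$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
$n$ & 1 & 2 & 3 & 4\\
\hline
$n!(n-1)!$ & 1 & 2 & 12 & 144\\
\hline
number of shapes & 1 & 2 & 16 & 272\\
\hline
$t_n$ & 1 & 2 & 20 & 776\\
\hline
\end{tabular}
\medskip
\caption{The thresholds in small dimensions}\label{table}
\end{table}

Thus, no Ramsey degree lies strictly between $1$ and $t_n$, and this gap is sharp in all dimensions simultaneously. By Lemma \ref{lemma:inaccessible} and the theorem of Todor\v{c}evi\'c quoted above, the hypothesis of (2) is optimal. For triples, we also obtain a version with finitely many colours.

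\begin{corollary}\label{corollary:triples}
An inaccessible cardinal $\kappa$ is weakly compact if and only if $\kappa\to[\kappa]^3_{20}$. If weakly compact cardinals are consistent, then this equivalence is not provable with $21$ in place of $20$.
\end{corollary}

The substance of Theorem \ref{theorem:main} lies in the dimensions $n\geq3$. For $n=2$, part (1) is classical, and the proof of part (2) needs only the simplest case of Section \ref{section:filters}. To our knowledge, it was not known whether a cardinal that is not weakly compact can have a finite Ramsey degree in any dimension $n\geq3$.

\subsection{Ideals and filters}

The types counted by $t_n$ come from the Ramsey theory of dense linear orders. Their shapes are those of Devlin's theorem on the rationals \cite{De}. Their refinement by well-orderings of levels, including the device of sorting these orderings, is taken from the work of D\v{z}amonja, Larson and Mitchell \cite{DLM} on the generalized rationals at a large cardinal, which builds on Shelah's generalization \cite{Sh288} of the Halpern--L\"auchli theorem (see also \cite{Zh1}). Those results concern the full tree ${}^{<\kappa}2$ and use its closure. We have to work with Aronszajn trees instead, and we do not rely on them.

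The lower bound is proved in Section \ref{section:lower}. There, closure is replaced by a family of countably complete ideals, to which we apply the rank function of Galvin and Hajnal \cite{GH}.

The upper bound starts from Kunen's idea of destroying weak compactness in a way that can be undone by a partial order $R$. Its main new ingredient is Theorem \ref{theorem:extension}, a filter extension property for all powers of $R$ at once. We apply it repeatedly, in the way that Holy and L\"ucke use the ordinary filter extension property to obtain amenable ultrafilters in \cite[Section 6]{HL}. The idea of reducing colours by predicting them along generic filters is present in Harrington's forcing proof of the Halpern--L\"auchli theorem and in the work of Raghavan and Todor\v{c}evi\'c \cite{RT}. In Section \ref{section:adding}, we turn these predictions into a forcing that adds a set with $t_n$ colours. In Section \ref{section:iteration}, we iterate such forcings while preserving an Aronszajn tree.

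\section{Some basic notions}\label{section:basic}

We identify finite sets of ordinals with their increasing enumerations. For $s,u\in{}^{<\kappa}2$, we write $\lh(s)$ for the length of $s$, and $s\wedge u$ for the longest common initial segment of $s$ and $u$.

We call a partial order \emph{distributive} if every intersection of fewer than $\kappa$ dense open subsets is dense. Such a partial order adds no sequences of ground model elements of length less than $\kappa$, and its generic filters are ${<}\kappa$-directed. If $\PPP*\dot{\mathbb Q}$ is distributive, then $\PPP$ is distributive and forces $\dot{\mathbb Q}$ to be distributive. We use weak compactness in the following form.

\begin{lemma}[{\cite[Corollary 1.1.4]{AHKZ}, see also \cite[Section 6]{HL}}]\label{lemma:fep}
Let $\kappa$ be weakly compact and let $\mathcal X$ consist of at most $\kappa$ subsets of $\kappa$. Then there is a family $U$ that contains $A$ or $\kappa\setminus A$ for every $A\in\mathcal X$, such that every intersection of fewer than $\kappa$ elements of $U$ has size $\kappa$.
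\end{lemma}

\begin{lemma}\label{lemma:inaccessible}
If $\kappa$ is uncountable, $n\geq2$ and $d_n(\kappa)<\infty$, then $d_2(\kappa)<\infty$ and $\kappa$ is inaccessible.
\end{lemma}

\begin{proof}
Colouring each $n$-element set by the colour of its first two elements shows that $d_2(\kappa)\leq d_n(\kappa)$. If $\kappa$ is singular, divide it into $\mathrm{cof}(\kappa)$ bounded intervals, and colour each pair by the interval containing its minimum. If $\theta<\kappa\leq2^\theta$, identify $\kappa$ with a subset of ${}^\theta2$, and colour each pair by its first difference. In both cases, every set of size $\kappa$ receives infinitely many colours.
\end{proof}

We now define the numbers $t_n$. We think of finitely many \emph{strands}, numbered from left to right, that split or end one at a time.

\begin{definition}
\begin{enumerate}
\item A \emph{move} on $m\geq1$ strands is a triple $(a,\varepsilon,\lhd)$ with $a<m$, $\varepsilon\in\{+,-\}$ and $\lhd$ a linear ordering of $m\setminus\{a\}$. If $\varepsilon={+}$, the move is a \emph{split}, and it replaces strand $a$ by two adjacent strands. If $\varepsilon={-}$, the move is an \emph{end}, and it removes strand $a$.
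\item A \emph{run} is a finite sequence of moves, each acting on the strands left by the previous one.
\item A \emph{plan on $m$ strands} is a run that starts on $m$ strands and leaves none. Its \emph{size} is its number of ends. The empty run is the only plan on $0$ strands.
\end{enumerate}
\end{definition}

A plan of size $p$ on $m$ strands has $2p-m$ moves, and $m\leq p$. In a run that starts on one strand, any two strands that are present at the same time descend from the two halves of a unique earlier split, which we call their \emph{fork}.

\begin{definition}
Let $\tau$ be a plan on one strand.
\begin{enumerate}
\item At a move $(a,\varepsilon,\lhd)$ of $\tau$, two strands other than $a$ are \emph{companions} if they have the same fork with $a$.
\item The \emph{type} of $\tau$ is obtained by restricting the ordering of each move to pairs of companions. Its \emph{shape} is obtained by deleting these orderings.
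\item The plan $\tau$ is \emph{sorted} if at each move $(a,\varepsilon,\lhd)$, we have $b\lhd b'$ whenever the fork of $a$ and $b$ precedes the fork of $a$ and $b'$.
\end{enumerate}
We let $t_n$ denote the number of types of plans of size $n$ on one strand.
\end{definition}

Each type belongs to exactly one sorted plan. A given shape carries $\prod_C|C|!$ types, where $C$ ranges over the classes of companions at all of its moves. For example, there are $16$ shapes of size $3$. Two companions occur in exactly four of them, namely when both splits come first, and the strand not involved in the second split is the first to end. Hence $t_3=20$.

Runs can be read off from trees. The \emph{critical nodes} of a finite nonempty antichain $E\subseteq{}^{<\kappa}2$ are its elements and the nodes $x\wedge y$ for distinct $x,y\in E$. We call $E$ \emph{diagonal} if distinct critical nodes have distinct lengths. The strands at a critical node $w$ are the nodes $x\res\lh(w)$ for $x\in E$ with $\lh(x)\geq\lh(w)$, numbered lexicographically. Given a linear ordering of the strands other than $w$, the node $w$ determines a move, which is an end if $w\in E$ and a split otherwise. If $E$ is diagonal, these moves, listed by the lengths of their nodes, form a plan of size $|E|$ on one strand.

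\section{Lower bounds and ideals on Aronszajn trees}\label{section:lower}

In this section, we prove Theorem \ref{theorem:main}.(1). Assume that $\kappa$ is inaccessible and not weakly compact. Fix a set $T\subseteq{}^{<\kappa}2$ that is closed under initial segments, has nodes of all lengths, and has no branch of length $\kappa$. For each $\alpha<\kappa$, pick $x_\alpha\in T$ of length $\alpha$ and a well-ordering of ${}^\alpha2$. Let $\rk(u)<\kappa$ denote the position of $u$ in the well-ordering of its level.

If $\Set{x_\alpha}{\alpha\in\vec\alpha}$ is a diagonal antichain, let $c_n(\vec\alpha)$ be the type of its plan with respect to these well-orderings. On the remaining elements of $[\kappa]^n$, let $c_n$ take some fixed type as its value. By Lemma \ref{lemma:inaccessible}, it suffices to prove the following.

\begin{theorem}\label{theorem:lower}
If $d_2(\kappa)<\infty$, then $c_n$ takes all $t_n$ values on $[X]^n$ for every $X\in[\kappa]^\kappa$.
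\end{theorem}

Fix $X\in[\kappa]^\kappa$. For $s\in T$, let $[s]$ be the set of extensions of $s$ in $T$. A node $s$ \emph{splits} in a subtree if $s\cat0$ and $s\cat1$ both belong to it. For $Y\in[X]^\kappa$, let $T_Y$ consist of those $s$ with $s\subseteq x_\alpha$ for $\kappa$ many $\alpha\in Y$. Since $\kappa$ is inaccessible, each node of $T_Y$ has extensions in $T_Y$ of all greater lengths. Since $T$ has no cofinal branch, each node of $T_Y$ has arbitrarily long extensions that split in $T_Y$.

Call $B\subseteq T$ \emph{thick} if there is $Y\in[X]^\kappa$ such that every node of $T_Y$ has an extension in $B$ that splits in $T_Y$. Otherwise, call $B$ \emph{thin}. It suffices for thickness that this holds for all nodes of $T_Y$ above some $s\in T_Y$, for we may shrink $Y$ to $\Set{\alpha\in Y}{s\subseteq x_\alpha}$. Sets of nodes of bounded length are thin.

\begin{definition}
An ideal $J$ on $T$ is \emph{admissible} if it is proper, countably complete, contains all thin sets, and is closed under \emph{gluing}: if $E\subseteq T$ is an antichain and $B_s\in J$ is a subset of $[s]$ for each $s\in E$, then $\bigcup_{s\in E}B_s\in J$.
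\end{definition}

If $J$ is admissible and $B\notin J$, then $J\res B=\Set{C\subseteq T}{C\cap B\in J}$ is an admissible ideal extending $J$.

\begin{lemma}\label{lemma:admissible}
If $d_2(\kappa)<\infty$, then the countable unions of thin sets form an admissible ideal.
\end{lemma}

\begin{proof}
Thin sets are closed under gluing. Indeed, if $Y$ witnesses that $\bigcup_{s\in E}B_s$ is thick, then some $s\in E$ lies in $T_Y$, and the part of $T_Y$ above $s$ witnesses that $B_s$ is thick. It follows that countable unions of thin sets are closed under gluing as well.

For properness, let $T=\bigcup_{k<\omega}B_k$. Colour each $\{\alpha,\beta\}\in[X]^2$ by the least $k$ with $x_\alpha\wedge x_\beta\in B_k$, and pick $Y\in[X]^\kappa$ on which only finitely many colours occur. Then finitely many $B_k$ cover the nodes that split in $T_Y$. One of them contains such nodes densely above some node of $T_Y$, and is therefore thick.
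\end{proof}

For an admissible ideal $J$, define $T_J=\Set{s\in T}{[s]\notin J}$. This set is nonempty and closed under initial segments. Since $[s]$ is thick for all $s\in T_J$, we have $T_J\subseteq T_X$.

\begin{lemma}\label{lemma:TJ}
Let $J$ be admissible.
\begin{enumerate}
\item Each node of $T_J$ has extensions in $T_J$ of all greater lengths.
\item Each $B\notin J$ contains a node that splits in $T_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s$ has no extension in $T_J$ of length $\gamma>\lh(s)$, then $[s]$ is the union of a set of bounded length and of cones in $J$ above nodes of length $\gamma$. Hence $[s]\in J$.

(2) Gluing along the minimal nodes of $T\setminus T_J$ shows that $T\setminus T_J\in J$. Thus $B\cap T_J$ is thick, as witnessed by some $Y$. Pick $v\in B\cap T_J$ that splits in $T_Y$. Then both $v\cat0$ and $v\cat1$ have extensions in $T_J$.
\end{proof}

For each $v\in T_X$, fix $\alpha\in X$ with $v\subseteq x_\alpha$, and set $x(v)=x_\alpha$. For all other $v\in T$, set $x(v)=v$. Given an admissible ideal $K$, $\gamma<\kappa$ and $v\in T$, define
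$$h_K(\gamma)=\sup\Set{\rk(u)+1}{u\in T_K,~\lh(u)=\gamma}\quad\text{and}\quad f_K(v)=\kappa\cdot h_K(\lh(v))+h_K(\lh(x(v))).$$
If $K\subseteq K'$, then $f_{K'}\leq f_K$ holds pointwise. Call a pair $(J,K)$ of admissible ideals \emph{stable} if
$$\Set{v\in T}{f_{K'}(v)\neq f_K(v)}\in J$$
for every admissible $K'\supseteq K$. Stability is preserved when $J$ and $K$ are enlarged to admissible ideals.

\begin{lemma}\label{lemma:stable}
For all admissible $J$ and $K$, there is a stable pair $(J',K')$ with $J\subseteq J'$ and $K\subseteq K'$.
\end{lemma}

\begin{proof}
For a proper countably complete ideal $I$ on $T$ and ordinal-valued functions $f$ and $g$ on $T$, write $g<_If$ if $\Set{v}{g(v)\geq f(v)}\in I$. This relation is well-founded. Let $\|f\|_I$ be the rank of $f$ in it. Note that $I\subseteq I'$ implies $\|f\|_I\leq\|f\|_{I'}$.

\begin{claim*}
Let $B\notin J$ be partitioned into sets $B_i$, such that a subset of $B$ lies in $J$ whenever its intersection with each $B_i$ does. If $\|f\|_{J\res B_i}\geq\alpha$ for all $i$ with $B_i\notin J$, then $\|f\|_{J\res B}\geq\alpha$.
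\end{claim*}

\begin{proof}[Proof of the Claim]
We argue by induction on $\alpha$, for all $f$. Given $\beta<\alpha$ and $B_i\notin J$, pick $g_i<_{J\res B_i}f$ with $\|g_i\|_{J\res B_i}\geq\beta$. Let $g$ agree with each $g_i$ on $B_i$. Then $g<_{J\res B}f$, and $\|g\|_{J\res B}\geq\beta$ by induction.
\end{proof}

Choose an admissible $K'\supseteq K$ for which $\alpha=\|f_{K'}\|_J$ is minimal, and define
$$J'=J\cup\Set{B\subseteq T}{B\notin J,~\|f_{K'}\|_{J\res B}>\alpha}.$$
Then $J'$ is closed under subsets and $T\notin J'$. By the claim, $J'$ is closed under countable unions and under gluing. Hence it is admissible. Let $K''\supseteq K'$ be admissible, and let $B=\Set{v}{f_{K''}(v)<f_{K'}(v)}$. If $B\notin J$, then
$$\|f_{K'}\|_{J\res B}>\|f_{K''}\|_{J\res B}\geq\|f_{K''}\|_J\geq\alpha.$$
In either case, $B\in J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lower}]
Fix a type of size $n$. We realize its moves one after the other. At each stage, we attach a node $s_b$ and an admissible ideal $J_b$ with $T\setminus[s_b]\in J_b$ to every strand $b$. The nodes $s_b$ are lexicographically increasing and have a common length, which exceeds the lengths of all critical nodes chosen so far. The node and the ideal of a strand always extend those of its ancestors. We start with the empty sequence and the ideal from Lemma \ref{lemma:admissible}.

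Before each move, apply Lemma \ref{lemma:stable} finitely often to make $(J_b,J_{b'})$ stable for all $b\neq b'$. Suppose that the move acts on strand $a$, and let $C$ be a class of companions. The strand $a$ descends from one half of some split, and all elements of $C$ descend from the other half. Let $(J,K)$ be the stable pair that was attached to these halves before the move following that split. Then $J\subseteq J_a$, and $K\subseteq J_b$ for all $b\in C$. Hence, for $J_a$-almost all $v$, the value $f_{J_b}(v)$ is the same for all $b\in C$.

By Lemma \ref{lemma:TJ}, there is $v\supseteq s_a$ that has this property for all classes $C$ and splits in $T_{J_a}$. Set $w=v$ if the move is a split, and $w=x(v)$ if it is an end. For each class $C$, the sets
$$Z_b=\Set{\rk(u)}{u\in T_{J_b},~\lh(u)=\lh(w)},\qquad b\in C,$$
are nonempty, pairwise disjoint, and have the same strict supremum. If $|C|\geq2$, this supremum is thus a limit ordinal, and each $Z_b$ is cofinal in it. We can therefore pick nodes $u_b\in T_{J_b}$ of length $\lh(w)$, for all $b\neq a$, whose ranks are ordered on each class of companions as our type prescribes.

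Extend each $u_b$ by one level within $T_{J_b}$, and restrict $J_b$ to the cone above the resulting node. If the move is a split, attach $w\cat i$ and $J_a\res[w\cat i]$ to the two new strands. This completes the step. The nodes $w$ chosen at the $n$ ends form a diagonal antichain of the given type, and each of them is some $x_\alpha$ with $\alpha\in X$.
\end{proof}

For triples, no assumption on $d_2(\kappa)$ is needed.

\begin{proposition}\label{proposition:triples}
The colouring $c_3$ takes all $20$ values on $[X]^3$.
\end{proposition}

\begin{proof}
A shape without two companions is realized by choosing successively higher nodes $x_\alpha$ with $\alpha\in X$ and splitting nodes of $T_X$, while extending the other strands in $T_X$. In the other shapes, the first split yields nodes $u,s\in T_X$, then the strand of $s$ splits, and then the strand of $u$ ends.

Pick a limit ordinal $\delta>\lh(s)$ below $\kappa$ such that each node of $T_X$ of length less than $\delta$ has a splitting extension in $T_X$ of length less than $\delta$. Pick $\alpha\in X\setminus\delta$ with $u\subseteq x_\alpha$. Among the extensions of $s$ in $T_X$ of length less than $\delta$, choose $s'$ that minimizes
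$$\sup\Set{\rk(y)+1}{s'\subseteq y\in T_X,~\lh(y)=\alpha}.$$
Let $v\supseteq s'$ split in $T_X$ with $\lh(v)<\delta$. Then $v\cat0$ and $v\cat1$ yield the same supremum, so they have extensions in $T_X$ of length $\alpha$ in either order of rank. The two remaining ends can be placed in either order.
\end{proof}

\section{Filters for the powers of a partial order}\label{section:filters}

In this section, we prove the strengthening of Lemma \ref{lemma:fep} on which the upper bound rests. From now on, $\kappa$ is inaccessible, and powers of partial orders have full support.

\begin{definition}
A partial order $R$ of size $\kappa$ is \emph{reviving} if for all $0<\mu<\kappa$, the power $R^\mu$ is distributive and forces that $\kappa$ is weakly compact.
\end{definition}

If $R$ is reviving, then it remains so after forcing with $R^\mu$ for any $\mu<\kappa$. An \emph{$l$-ary name}, for $l<\omega$, is an $R^l$-name. Its \emph{instances} in an extension by an $R^\mu$-generic sequence $\seq{g_k}{k<\mu}$ are its evaluations $\dot A[g_{k_1},\ldots,g_{k_l}]$ with $k_1<\ldots<k_l<\mu$. The restriction to increasing tuples is essential, and it is the reason why moves carry orderings.

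\begin{definition}
Let $Y$ be a nonempty set of size at most $\kappa$. An \emph{$R$-filter on $Y$} is a set $\mathcal A$ of at most $\kappa$ names for subsets of $Y$, each of some finite arity, with the following property. For all $\mu<\kappa$ and all $\mathcal B\in[\mathcal A]^{<\kappa}$, the power $R^\mu$ forces that some element of $Y$ lies in all instances of all names in $\mathcal B$.
\end{definition}

\begin{theorem}\label{theorem:extension}
Let $\kappa$ be weakly compact, let $R$ be reviving, let $m<\omega$ and $\theta<\kappa$, and let $\mathcal A$ be an $R$-filter on $Y$. Let $\mathcal F$ be a set of at most $\kappa$ names of arity at most $m$ for functions from $Y$ to $\theta$. Then each $\dot F\in\mathcal F$ can be assigned a name $\dot\imath_F$ for an element of $\theta$, of the same arity, such that adding names for all the sets $\dot F^{-1}\{\dot\imath_F\}$ to $\mathcal A$ yields an $R$-filter.
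\end{theorem}

We call $\dot\imath_F$ the \emph{limit} of $\dot F$. The point is that the limit of an instance depends only on the generic filters that occur in this instance.

\begin{proof}
We argue by induction on $m$, simultaneously for the ground model $\VV$ and all of its extensions by finite powers of $R$. Let $\seq{\rho_\nu}{\nu<\kappa}$ list each element of $R$ unboundedly often. Write $\mathcal A$ and $\mathcal F$ as increasing unions of sets $\mathcal A_\gamma$ and $\mathcal F_\gamma$ of size less than $\kappa$, for $\gamma<\kappa$. Throughout, $l$ denotes the arity of the name under consideration. We first replace names by colourings in the ground model.

\begin{claim*}
There are functions $\chi_F:[\kappa]^l\to\theta$, for $\dot F\in\mathcal F$, with the following property. For every $\gamma<\kappa$, there are $y\in Y$ and $z\leq\seq{\rho_\nu}{\nu<\gamma}$ in $R^\gamma$ such that
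$$z\res\vec\nu\Vdash y\in\dot A\qquad\text{and}\qquad z\res\vec\nu\Vdash\dot F(y)=\chi_F(\vec\nu)$$
for all $\dot A\in\mathcal A_\gamma$, all $\dot F\in\mathcal F_\gamma$ and all finite $\vec\nu\subseteq\gamma$ of the respective size.
\end{claim*}

\begin{proof}[Proof of the Claim]
Given $\gamma<\kappa$, pick $y_\gamma\in Y$ and $z_\gamma\leq\seq{\rho_\nu}{\nu<\gamma}$ forcing that $y_\gamma$ lies in all instances of the names in $\mathcal A_\gamma$. By distributivity, we may assume that each $z_\gamma\res\vec\nu$ decides the statements $y_\gamma\in\dot A$ and the values $\dot F(y_\gamma)$, for all names of arity $|\vec\nu|$ in $\mathcal A_\gamma$ and $\mathcal F_\gamma$. The former are then decided positively. Call the latter values $\chi^\gamma_F(\vec\nu)$.

Apply Lemma \ref{lemma:fep} to the sets $\Set{\gamma}{\chi_F^\gamma(\vec\nu)=i}$. Since $\theta<\kappa$, for all $\dot F$ and $\vec\nu$, there is a unique $i=\chi_F(\vec\nu)$ whose set lies in $U$. Given $\gamma$, there is thus $\gamma'\geq\gamma$ such that $\chi_F^{\gamma'}$ agrees with $\chi_F$ on $[\gamma]^l$ for all $\dot F\in\mathcal F_\gamma$. Then $y_{\gamma'}$ and $z_{\gamma'}\res\gamma$ are as required.
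\end{proof}

Next, we replace the arguments of $\chi_F$ by generic filters, one at a time.

\begin{claim*}
There are $l$-ary names $\dot\imath_F$, for $\dot F\in\mathcal F$, with the following property. If $\mu,\gamma<\kappa$, $\seq{g_k}{k<\mu}$ is $R^\mu$-generic and $\vec r\in R^\mu$ satisfies $r_k\in g_k$ for all $k$, then there is a strictly increasing sequence $\seq{\nu_k}{k<\mu}$ in $\kappa$ with $\rho_{\nu_k}\leq r_k$ and
$$\chi_F(\nu_{k_1},\ldots,\nu_{k_l})=\dot\imath_F[g_{k_1},\ldots,g_{k_l}]$$
for all $\dot F\in\mathcal F_\gamma$ and all $k_1<\ldots<k_l<\mu$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By recursion on $j\leq m$, we define an $R$-name $\dot{\mathcal C}_j$ for an $R$-filter on $\kappa$. We also define $j$-ary names $\dot\chi_{F,j}(\vec\nu)$ for elements of $\theta$, for all $\dot F\in\mathcal F$ of arity $l\geq j$ and all $\vec\nu\in[\kappa]^{l-j}$.

Let $\dot\chi_{F,0}(\vec\nu)$ name $\chi_F(\vec\nu)$. If $g$ is $R$-generic, let $\mathcal C_0$ consist of the $0$-ary names for the sets
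$$\Set{\nu<\kappa}{\nu>\beta,~\rho_\nu\leq s},\qquad\text{where $\beta<\kappa$ and $s\in g$.}$$
This is an $R$-filter in $\VV[g]$, because $g$ is ${<}\kappa$-directed.

Let $j<m$. For each $\dot F$ of arity $l>j$ and each $\vec\nu\in[\kappa]^{l-j-1}$, consider the $j$-ary name for the function $\nu\mapsto\dot\chi_{F,j}(\vec\nu\cup\{\nu\})$, which we give value $0$ unless $\nu$ lies above $\vec\nu$. In $\VV[g]$, the cardinal $\kappa$ is weakly compact and $R$ is reviving. So the induction hypothesis provides limits for all these names over $\mathcal C_j$. Let $\mathcal C_{j+1}\supseteq\mathcal C_j$ be the resulting $R$-filter. Each limit is a $j$-ary name in $\VV[g]$, and is thus given by a $(j+1)$-ary name $\dot\chi_{F,j+1}(\vec\nu)$ in $\VV$, whose first coordinate corresponds to $g$. Finally, set $\dot\imath_F=\dot\chi_{F,l}(\emptyset)$.

Given $\mu$, $\gamma$, $\seq{g_k}{k<\mu}$ and $\vec r$, we choose the $\nu_k$ recursively. At stage $k$, the sequence of earlier choices lies in $\VV$. Moreover, $\seq{g_{k'}}{k<k'<\mu}$ is generic over $\VV[g_k]$, where $\dot{\mathcal C}_m[g_k]$ is an $R$-filter. Hence there is $\nu_k$ above all earlier choices with $\rho_{\nu_k}\leq r_k$ and
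$$\dot\chi_{F,j}(\vec\nu\cup\{\nu_k\})[g_{k_1},\ldots,g_{k_j}]=\dot\chi_{F,j+1}(\vec\nu)[g_k,g_{k_1},\ldots,g_{k_j}]$$
whenever $\dot F\in\mathcal F_\gamma$ has arity $l>j$, $\vec\nu$ consists of $l-j-1$ earlier choices, and $k<k_1<\ldots<k_j<\mu$. Applying $l$ of these equations in succession yields the equation in the claim.
\end{proof}

To finish the proof, fix $\mu,\gamma<\kappa$ and $\vec r\in R^\mu$. By strengthening $\vec r$, we may assume that $\vec r\res\vec k$ decides $\dot\imath_F$ for all $\dot F\in\mathcal F_\gamma$ and $\vec k\in[\mu]^l$. Apply the second claim to a generic sequence containing $\vec r$. The resulting sequence $\seq{\nu_k}{k<\mu}$ lies in $\VV$, and $\vec r\res\vec k$ forces $\dot\imath_F=\chi_F(\Set{\nu_k}{k\in\vec k})$. Now apply the first claim to an ordinal above $\gamma$ and all $\nu_k$, to obtain $y$ and $z$. Then $\seq{z(\nu_k)}{k<\mu}$ extends $\vec r$. It forces that $y$ lies in all instances of the names in $\mathcal A_\gamma$, and in all instances of $\dot F^{-1}\{\dot\imath_F\}$ for $\dot F\in\mathcal F_\gamma$.
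\end{proof}

\section{Adding sets with few colours}\label{section:adding}

In this section, we show how a reviving partial order can be used to add a set on which a given colouring takes at most $t_n$ values. We no longer assume that $\kappa$ is weakly compact. We start by isolating the kind of forcing that we will be able to iterate.

\begin{definition}
Let $R$ be a partial order. An \emph{$R$-tree of height $\delta<\kappa$} is a triple $q=\langle T^q,\ell^q,o^q\rangle$ such that:
\begin{itemize}
\item $T^q\subseteq{}^{\leq\delta}2$ is closed under initial segments and contains a node of length $\delta$.
\item $\ell^q:T^q\to R$ satisfies $\ell^q(u)\leq\ell^q(s)$ whenever $s\subseteq u$. Its values are called \emph{labels}.
\item $o^q$ is a function from $\delta$ to $\VV_\kappa$.
\end{itemize}
The nodes of length $\delta$ are the \emph{top nodes} of $q$, and their initial segments are \emph{alive} in $q$. We write $q'\leq q$ if $T^{q'}\cap{}^{\leq\delta}2=T^q$, $\ell^{q'}\supseteq\ell^q$, $o^{q'}\supseteq o^q$, and all top nodes of $q$ are alive in $q'$.
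\end{definition}

An \emph{idle extension} of $q$ is obtained by fixing a greater height, continuing each top node $u$ by zeros up to this height, and continuing $o^q$ by zeros. The new top node above $u$ may receive any label below $\ell^q(u)$, and the intermediate nodes keep the label $\ell^q(u)$.

\begin{definition}
A nonempty set $Q$ of $R$-trees, ordered by $\leq$, is a \emph{tree forcing over $R$} if:
\begin{enumerate}
\item[(T1)] $Q$ is closed under idle extensions.
\item[(T2)] If an $R$-tree is a lower bound of a strictly decreasing sequence in $Q$ of limit length, and its height is the supremum of the heights in this sequence, then it belongs to $Q$.
\item[(T3)] For every $q\in Q$ and every top node $u$ of $q$, there is $q'\leq q$ in $Q$ with two distinct top nodes extending $u$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theorem:onestep}
If $R$ is reviving, $0<n<\omega$, $\theta<\kappa$ and $c:[\kappa]^n\to\theta$, then there is a tree forcing over $R$ that adds an unbounded subset $X$ of $\kappa$ such that $c$ takes at most $t_n$ values on $[X]^n$.
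\end{theorem}

Fix $R$ and $c$ as in the theorem. A \emph{task on $m$ strands} is a pair $(\tau,\vec\alpha)$ consisting of a plan $\tau$ on $m$ strands of some size $p\leq n$ and a set $\vec\alpha\in[\kappa]^{n-p}$. We will assign an $m$-ary name to each task. It predicts the colour of $\vec\alpha$ together with $p$ further ordinals that are produced according to $\tau$.

Let $L$ be a linear order, let $w\in L$, and let $\prec$ be a well-ordering of $L\setminus\{w\}$. For a finite set $E\subseteq L$ containing $w$, number the elements of $E$ in the ordering of $L$. Then $w$ and $\prec$ induce a split $e^+_E$ and an end $e_E^-$ on $|E|$ strands.

\begin{lemma}\label{lemma:prediction}
Each task $(\tau,\vec\alpha)$ on $m$ strands can be assigned an $m$-ary name $\dot c(\tau,\vec\alpha)$ for an element of $\theta$, such that $\dot c(\emptyset,\vec\alpha)$ names $c(\vec\alpha)$ and the following holds.

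Let $L$, $w$ and $\prec$ be as above, with $|L|<\kappa$. Let $x\in[\kappa]^{<\kappa}$ and $\vec r\in R^L$. Assume that for all finite $E\subseteq L$ containing $w$ and all tasks $(\tau,\vec\alpha)$ on $|E|$ strands with $\vec\alpha\subseteq x$, the condition $\vec r\res E$ forces $\dot c(\tau,\vec\alpha)$ to have a value $i_E(\tau,\vec\alpha)$. Then:
\begin{enumerate}
\item There are arbitrarily large $\beta<\kappa$ for which some $\vec s\leq\vec r\res(L\setminus\{w\})$ satisfies
$$\vec s\res(E\setminus\{w\})\Vdash\dot c(\tau,\vec\alpha\cup\{\beta\})=i_E(e_E^-\cat\tau,\vec\alpha)$$
whenever the right-hand side is defined.
\item There are $r^0,r^1\leq r_w$ and $\vec s\leq\vec r\res(L\setminus\{w\})$ such that the condition obtained from $\vec s\res(E\setminus\{w\})$ by inserting $r^0,r^1$ in the position of $w$ forces
$$\dot c(\tau,\vec\alpha)=i_E(e^+_E\cat\tau,\vec\alpha)$$
whenever the right-hand side is defined.
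\end{enumerate}
\end{lemma}

\begin{proof}
We define the names by recursion on the length $j<2n$ of the plan. Along the way, we define $R$-names for increasing sequences of $R$-filters $\mathcal L_j$ on $\kappa$ and $\mathcal S_j$ on $R^2$, where $\mathcal S_j$ consists of names for open sets. If $g$ is $R$-generic, let $\mathcal L_0$ consist of the $0$-ary names for the final segments of $\kappa$. Let $\mathcal S_0$ consist of the $0$-ary names for the sets $\Set{(r^0,r^1)}{r^0,r^1\leq s}$ with $s\in g$.

Assume that all plans of length $j$ have been treated. Consider a task $(e\cat\tau,\vec\alpha)$ on $m$ strands, where $\tau$ has length $j$ and $e=(a,\varepsilon,\lhd)$. Let $b_1\lhd\ldots\lhd b_{m-1}$ list the strands other than $a$. We define an $(m-1)$-ary name by describing its value at $h_1,\ldots,h_{m-1}$, where $h_k$ is regarded as the generic filter on strand $b_k$.
\begin{itemize}
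\item If $e$ is an end, the value is the function that sends each $\beta$ above $\vec\alpha$ to the evaluation of $\dot c(\tau,\vec\alpha\cup\{\beta\})$ by these filters, and all other $\beta<\kappa$ to $0$.
\item If $e$ is a split, the value is a partial function on $R^2$. It sends $(r^0,r^1)$ to $i$ if there are $s_k\in h_k$ such that the condition with $r^0,r^1$ on the two halves of strand $a$ and $s_k$ on strand $b_k$ forces $\dot c(\tau,\vec\alpha)=i$ over $\VV$. Its domain is dense and open, and its fibres are open.
\end{itemize}

Work in $\VV[g]$, where Theorem \ref{theorem:extension} applies. For the names of the first kind, it provides limits and an $R$-filter $\mathcal L_{j+1}\supseteq\mathcal L_j$. For the names of the second kind, first add the names for their domains to $\mathcal S_j$. The result is an $R$-filter, because $\mathcal S_j$ consists of names for open sets, and $R^2$ is distributive in every extension of $\VV[g]$ by some $R^\mu$. Now extend the partial functions by $0$ and apply the theorem. Let $\mathcal S_{j+1}$ consist of $\mathcal S_j$ together with names for the fibres of the partial functions over their limits. Each of these fibres is the intersection of a domain with a fibre of the extended function, so $\mathcal S_{j+1}$ is an $R$-filter of names for open sets.

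Finally, let $\dot c(e\cat\tau,\vec\alpha)$ be the name whose value at $g_0,\ldots,g_{m-1}$ is found by computing the corresponding limit in $\VV[g_a]$ and evaluating it at $g_{b_1},\ldots,g_{b_{m-1}}$.

To verify (1) and (2), let $\seq{g_u}{u\in L}$ be $R^L$-generic and contain $\vec r$. The sequence $\seq{g_u}{u\neq w}$, ordered by $\prec$, is generic over $\VV[g_w]$. Since $\mathcal L_{2n-1}$ is an $R$-filter in $\VV[g_w]$, there are arbitrarily large $\beta$ such that
$$\dot c(\tau,\vec\alpha\cup\{\beta\})[g_u~\vert~u\in E\setminus\{w\}]=\dot c(e_E^-\cat\tau,\vec\alpha)[g_u~\vert~u\in E]=i_E(e_E^-\cat\tau,\vec\alpha)$$
for all relevant $E$, $\tau$ and $\vec\alpha$. Each of these fewer than $\kappa$ equations is forced by a tuple of conditions from the filters $g_u$. Since the generic filter is ${<}\kappa$-directed, we obtain $\vec s$ as in (1). In the same way, $\mathcal S_{2n-1}$ yields $r^0,r^1\leq r_w$ such that each equation in (2) is forced by $r^0,r^1$ together with a tuple of conditions from the filters $g_u$. Directedness again provides $\vec s$.
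\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:onestep}]
There are only finitely many plans $\tau$ of size $n$ on one strand. Pick $r^*\in R$ that forces each $\dot c(\tau,\emptyset)$ to have a value $v(\tau)$. Let $Q$ consist of all $R$-trees $q$, of some height $\delta$, with the following three properties.
\begin{enumerate}
\item[(i)] $\ell^q(\emptyset)=r^*$. For each $\gamma<\delta$, at most one node of length $\gamma$ fails to have exactly one immediate successor. We call such a node \emph{exceptional}, and we call it a \emph{leaf} if it has no immediate successor.
\item[(ii)] If $w$ is exceptional, then $o^q(\lh(w))$ codes a well-ordering $\prec_w$ of the other nodes of its level, such that $\lh(u\wedge w)<\lh(u'\wedge w)$ implies $u\prec_wu'$. If $w$ is a leaf, it also codes an ordinal $\beta_w<\kappa$. These ordinals increase strictly with $\lh(w)$.
\end{enumerate}
For the third property, let a \emph{configuration} be a finite nonempty set $E$ of leaves and top nodes. The critical nodes of $E$ of length less than $\delta$ are exceptional. Together with the orderings $\prec_w$, they determine a run $\sigma(E)$ that starts on one strand and leaves one strand for each top node in $E$.
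\begin{enumerate}
\item[(iii)] Let $E$ be a configuration with top nodes $u_0,\ldots,u_{m-1}$ in lexicographic order, and let $\vec\alpha$ be the set of all $\beta_w$ for leaves $w\in E$. If $(\tau,\vec\alpha)$ is a task on $m$ strands, then
$$\langle\ell^q(u_0),\ldots,\ell^q(u_{m-1})\rangle\Vdash\dot c(\tau,\vec\alpha)=v(\sigma(E)\cat\tau).$$
\end{enumerate}

The set $Q$ contains a tree of height $0$. It satisfies (T1), because (iii) is preserved when labels are strengthened. For (T2), properties (i) and (ii) are immediate. Given a configuration $E$ of the lower bound, pick a tree in the sequence whose height exceeds the lengths of all leaves and meets of $E$. Restricting the top nodes of $E$ to this height yields a configuration with the same run and weaker labels. This proves (iii).

Now let $q\in Q$ have height $\delta$, and let $w$ be a top node. Let $L$ be the top level of $q$, ordered lexicographically, and choose a well-ordering $\prec_w$ as in (ii). Let $\vec r$ be the sequence of labels on $L$, and let $x$ be the set of all ordinals assigned to leaves. By (iii), Lemma \ref{lemma:prediction} applies. It provides two ways of adding a level.

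To \emph{split at $w$}, take $r^0,r^1$ and $\vec s$ from part (2) of the lemma. Add the nodes $w\cat i$ with labels $r^i$, and the nodes $u\cat0$ with labels $s_u$ for $u\in L\setminus\{w\}$. If a new configuration contains both $w\cat0$ and $w\cat1$, then its run is the run of its restriction to level $\delta$, followed by the split induced by $w$ and $\prec_w$. In this case, (iii) is given by the lemma. Every other new configuration has the same run as its restriction, and stronger labels. The resulting tree is an extension of $q$ in $Q$, which proves (T3).

If $|L|\geq2$, we can also \emph{end at $w$}. Take $\beta$ above $x$ and $\vec s$ from part (1) of the lemma. Add only the nodes $u\cat0$ with labels $s_u$ for $u\in L\setminus\{w\}$, and set $\beta_w=\beta$. If a new configuration contains the leaf $w$, then its run is the run of its restriction to level $\delta$, in which $w$ is a top node, followed by the end induced by $w$ and $\prec_w$. Hence the resulting tree belongs to $Q$ as before, although it does not extend $q$.

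Given $q\in Q$, we may first split at a top node $w$ and then end at $w\cat0$. All top nodes of $q$ are alive in the resulting tree, so it extends $q$. Hence a generic filter for $Q$ yields an unbounded set $X$ of ordinals $\beta_w$. Each $\vec\alpha\in[X]^n$ comes from a configuration $E$ of $n$ leaves in a single condition. Applying (iii) to the empty plan gives $c(\vec\alpha)=v(\sigma(E))$. By (ii), the plan $\sigma(E)$ is sorted, and there are exactly $t_n$ sorted plans of size $n$.
\end{proof}

\section{Iterating tree forcings}\label{section:iteration}

In this section, we complete the proof of Theorem \ref{theorem:main}. We iterate tree forcings, each over the partial order that adds $\kappa$ branches to all the trees that were added before.

A \emph{selector for $\eta$} is a function $r\in\VV$ from a subset of $\eta\times\kappa$ of size less than $\kappa$ to ${}^{<\kappa}2$. We write $r'\leq r$ if $\dom(r')\supseteq\dom(r)$ and each value of $r'$ extends the corresponding value of $r$. If $p$ is a function whose values are trees, then $p$ \emph{supports} $r$ if for all $(\xi,\nu)\in\dom(r)$, we have $\xi\in\dom(p)$, and $r(\xi,\nu)$ is alive in $p(\xi)$.

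\begin{definition}
A \emph{tree iteration} consists of partial orders $\PPP_\eta$ and $\PPP_\eta$-names $\dot R_\eta$ for $\eta\leq\kappa^+$, and of $\PPP_\eta$-names $\dot Q_\eta$ for $\eta<\kappa^+$, such that:
\begin{enumerate}
\item $\PPP_\eta$ consists of the functions $p$ with $\dom(p)\in[\eta]^{<\kappa}$ that satisfy the following for all $\xi\in\dom(p)$. The value $p(\xi)$ is a tree in $\VV$, labelled by selectors for $\xi$ that are supported by $p\res\xi$. Moreover, $p\res\xi\in\PPP_\xi$ forces that $p(\xi)\in\dot Q_\xi$.
\item $p'\leq p$ if $\dom(p')\supseteq\dom(p)$ and $p'(\xi)\leq p(\xi)$ for all $\xi\in\dom(p)$.
\item $\dot R_\eta$ names the set of selectors for $\eta$ that are supported by an element of the generic filter.
\item $\dot Q_\eta$ is forced to be a tree forcing over $\dot R_\eta$, and $\dot Q_0$ names the set of all trees over the trivial partial order $R_0$.
\end{enumerate}
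\end{definition}

Fix a tree iteration. Nodes that are alive remain so in stronger conditions. Hence, if $\xi<\eta$, $p\in\PPP_\eta$ and $p'\leq p\res\xi$ in $\PPP_\xi$, then $p'\cup p\res[\xi,\eta)$ is a condition. In particular, $\PPP_\xi$ is a complete suborder of $\PPP_\eta$.

Let $\DDD_\eta$ be the set of pairs $(p,r)$ such that $p\in\PPP_\eta$ supports the selector $r$, ordered coordinatewise. This is a dense subset of $\PPP_\eta*\dot R_\eta$. A \emph{path} is a sequence $\pi=\langle(\xi_0,\nu_0),\ldots,(\xi_k,\nu_k)\rangle$ in $\eta\times\kappa$ with $\xi_0>\ldots>\xi_k$. We say that it \emph{ends in} $\xi_k$. Given $(p,r)\in\DDD_\eta$, we follow the labels by setting
$$u_0=r(\xi_0,\nu_0),\qquad u_{j+1}=\ell^{p(\xi_j)}(u_j)(\xi_{j+1},\nu_{j+1}).$$
If all these nodes are defined, we let $\pi(p,r)=u_k$ be the \emph{value} of $\pi$. This node is alive in $p(\xi_k)$. Each pair gives values to fewer than $\kappa$ paths. If $\pi(p,r)$ is defined and $(p',r')\leq(p,r)$, then $\pi(p',r')$ is defined and extends it, with equality in case $r'=r$.

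Call $(p,r)$ \emph{flat of height $\delta$} if for every $\xi\in\dom(p)$, the tree $p(\xi)$ has height $\delta$, and its top nodes are exactly the values of the paths ending in $\xi$.

\begin{lemma}\label{lemma:flat}
Let $\eta\leq\kappa^+$.
\begin{enumerate}
\item Every element of $\DDD_\eta$ has flat extensions of arbitrarily large height.
\item Every decreasing sequence $\seq{(p_i,r_i)}{i<\lambda}$ of flat pairs, with $\lambda<\kappa$ a limit ordinal, has a flat lower bound $(p,r)$ in which the paths with values are exactly those that have a value at some stage, and $\pi(p,r)=\bigcup_i\pi(p_i,r_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $(p,r)$, let $\delta$ exceed the heights of all trees in $p$. By recursion on $\xi\in\dom(p)$, let $p'(\xi)$ be an idle extension of $p(\xi)$ of height $\delta$, whose new top labels are obtained by extending each value of the old label to a top node of the corresponding tree in $p'\res\xi$. By (T1), $p'$ is a condition. Now extend all values of $r$ to top nodes, and use new coordinates to list all top nodes of all trees in $p'$.

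(2) If the heights are eventually constant, take the union of a final segment of the sequence. Otherwise, we may assume that the heights $\delta_i$ increase strictly, with supremum $\delta$. For each path $\pi$ that has a value at some stage, let $\pi^*\in{}^\delta2$ be the union of its values.

For $\xi\in\bigcup_i\dom(p_i)$, let $p(\xi)$ be the union of the $p_i(\xi)$, together with the top nodes $\pi^*$ for all such $\pi$ ending in $\xi$. Label $\pi^*$ by the coordinatewise union of the labels of its proper initial segments. If $(\zeta,\nu)$ is in the domain of this label, then its value there is $(\pi\cat(\zeta,\nu))^*$, which is a top node of $p(\zeta)$. By flatness, every top node of $p_i(\xi)$ lies below some $\pi^*$. Hence $p(\xi)\leq p_i(\xi)$, and all labels of $p(\xi)$ are supported by $p\res\xi$.

Using (T2), induction on $\xi$ now shows that $p\res\xi$ is a condition below all $p_i\res\xi$ that forces $p(\xi)\in\dot Q_\xi$. Let $r$ be the coordinatewise union of the $r_i$. Then $(p,r)$ is as desired.
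\end{proof}

\begin{lemma}\label{lemma:iteration}
\begin{enumerate}
\item For all $\eta\leq\kappa^+$, the partial order $\PPP_\eta$ is distributive.
\item For $\xi<\kappa^+$, the conditions in $\PPP_{\xi+1}$ with $\xi$ in their domain form a dense subset both of $\PPP_{\xi+1}$ and of $\PPP_\xi*\dot Q_\xi$.
\item $|\PPP_\eta|\leq\kappa$ for all $\eta<\kappa^+$, and $\PPP_{\kappa^+}$ satisfies the $\kappa^+$-chain condition.
\item If $\Add(\kappa,1)$ forces that $\kappa$ is weakly compact and $0<\eta<\kappa^+$, then $\PPP_\eta$ forces that $\dot R_\eta$ is reviving.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:flat}, the partial order $\PPP_\eta*\dot R_\eta$ has a dense ${<}\kappa$-closed subset, and is therefore distributive. This yields (1). By (1), every element of $Q_\xi$ lies in $\VV$, and its labels are supported by a single element of the generic filter. This yields (2).

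The first part of (3) follows from $\kappa^{<\kappa}=\kappa$. Given conditions $\seq{p_\eta}{\eta<\kappa^+}$, Fodor's lemma provides $\eta<\eta'$ of cofinality $\kappa$ with $p_\eta\res\eta=p_{\eta'}\res\eta'$ and $\dom(p_\eta)\subseteq\eta'$. Then $p_\eta\cup p_{\eta'}\res[\eta',\kappa^+)$ is a common extension.

For (4), the flat pairs form a ${<}\kappa$-closed partial order of size $\kappa$, which is atomless because $Q_0$ is. Every such partial order is forcing equivalent to $\Add(\kappa,1)$ (see \cite[Section 14]{Cu}). Hence, in the extension by $\PPP_\eta$, the partial order $R_\eta$ has size $\kappa$, is distributive, and forces that $\kappa$ is weakly compact. Finally, for $0<\mu<\kappa$, any bijection between $\mu\times\kappa$ and $\kappa$ in $\VV$ induces an isomorphism between $R_\eta^\mu$ and $R_\eta$, by (1).
\end{proof}

Given a $\PPP_{\kappa^+}$-generic filter $G$, let $S$ be the set of nodes that are alive in $p(0)$ for some $p\in G$. Then $S$ is a subtree of ${}^{<\kappa}2$ with nodes of all lengths.

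\begin{lemma}\label{lemma:aronszajn}
The tree $S$ has no cofinal branch in $\VV[G]$.
\end{lemma}

\begin{proof}
We first show that the value of a path can always be steered in two directions.

\begin{claim*}
Let $\eta\leq\kappa^+$, let $(p,r)\in\DDD_\eta$, and assume that $\pi(p,r)$ is defined. Then there are $p'\leq p$ and $r^0,r^1\leq r$, both supported by $p'$, such that $\pi(p',r^0)$ and $\pi(p',r^1)$ are incomparable.
\end{claim*}

\begin{proof}[Proof of the Claim]
We argue by induction on the length of $\pi$. Let $(\xi,\nu)$ be its first entry. By (T3) and Lemma \ref{lemma:iteration}.(2), we may assume that $p(\xi)$ has distinct top nodes $u^0,u^1$ extending $r(\xi,\nu)$. If $\pi$ has length one, we let $r^i$ be $r$ with $u^i$ in place of $r(\xi,\nu)$.

Otherwise, let $\pi=(\xi,\nu)\cat\pi'$. Applying the induction hypothesis twice in $\DDD_\xi$, we find $\bar p\leq p\res\xi$ such that the label of each $u^i$ has two extensions, supported by $\bar p$, that give incomparable values to $\pi'$. Given two pairs of incomparable nodes, some node of the first pair is incomparable with some node of the second. So there are $s^i\leq\ell^{p(\xi)}(u^i)$, supported by $\bar p$, such that $\pi'(\bar p,s^0)$ and $\pi'(\bar p,s^1)$ are incomparable.

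Obtain $p'$ from $p$ by replacing $p\res\xi$ with $\bar p$, and $p(\xi)$ with an idle extension by one level in which $u^i\cat0$ has the label $s^i$. Let $r^i$ be $r$ with $u^i\cat0$ in place of $r(\xi,\nu)$.
\end{proof}

Assume towards a contradiction that $(p_0,r_0)$ is flat, that $0\in\dom(p_0)$, and that $p_0$ forces $\dot b\in{}^\kappa2$ to be a branch through $S$. Let $\pi$ end in $0$ and have a value in some $(p,r)\leq(p_0,r_0)$. Applying the claim and then deciding a long enough initial segment of $\dot b$, we find a flat $(p',r')\leq(p,r)$ such that $p'$ forces $\pi(p',r')\not\subseteq\dot b$. All extensions of $(p',r')$ retain this property.

By Lemma \ref{lemma:flat}, we can therefore construct a decreasing sequence $\seq{(p_k,r_k)}{k<\omega}$ of flat pairs, such that $(p_{k+1},r_{k+1})$ has this property for all paths that end in $0$ and have a value in $(p_k,r_k)$. Let $(p,r)$ be the lower bound from Lemma \ref{lemma:flat}.(2), and let $\delta$ be its height. Every top node of $p(0)$ is the value of one of these paths, so $p$ forces that it is not an initial segment of $\dot b$. But $p$ also forces that these top nodes are the only elements of $S$ of length $\delta$, a contradiction.
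\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}.(2)]
By a standard preparation, which adds a Cohen subset to each inaccessible cardinal up to and including $\kappa$ with Easton support, we may assume that $\Add(\kappa,1)$ forces $\kappa$ to be weakly compact (see \cite{Ku}). Forcing with $\Add(\kappa^+,1)$ does not change $\mathrm H(\kappa^+)$, and hence preserves this property. So we may also assume that $2^\kappa=\kappa^+$.

We construct a tree iteration using a bookkeeping function. At each stage $0<\eta<\kappa^+$, it provides a nice name from some stage up to $\eta$ for a colouring $c:[\kappa]^n\to\theta$, with $0<n<\omega$ and $\theta<\kappa$. By Lemma \ref{lemma:iteration}.(4), whose proof for $\eta$ only involves earlier stages, $\dot R_\eta$ is forced to be reviving. We let $\dot Q_\eta$ name the tree forcing that Theorem \ref{theorem:onestep} provides for $c$. Since $2^\kappa=\kappa^+$ and each $\PPP_\eta$ has size at most $\kappa$, we can arrange that every such name is treated.

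Let $G$ be $\PPP_{\kappa^+}$-generic. By distributivity, $\kappa$ is inaccessible in $\VV[G]$. By Lemma \ref{lemma:aronszajn}, $S$ is a $\kappa$-Aronszajn tree, and hence $\kappa$ is not weakly compact. By the $\kappa^+$-chain condition, every colouring $c:[\kappa]^n\to\theta$ in $\VV[G]$ with $\theta<\kappa$ appears at an intermediate stage. At some later stage, we thus added a set of size $\kappa$ on which $c$ takes at most $t_n$ values. This shows that $d_n(\kappa)\leq t_n$, and equality follows from Theorem \ref{theorem:main}.(1).
\end{proof}

Corollary \ref{corollary:triples} now follows from Proposition \ref{proposition:triples} and Theorem \ref{theorem:main}.(2).

\section{Concluding remarks and open questions}

Our results treat weak compactness, which lies near the bottom of the hierarchy studied in \cite{HL}. Ineffable and Ramsey cardinals, and the ideals that they induce, also have partition characterizations. The proof of Theorem \ref{theorem:extension} is an induction on the arity, and does not handle all arities at once. Moreover, our construction is not designed to make the sets that it adds stationary.

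\begin{question}
Can there be a cardinal $\kappa$ that is not weakly compact, such that for all $\theta<\kappa$ and $c:[\kappa]^{<\omega}\to\theta$, there is a single $X\in[\kappa]^\kappa$ with $|c[[X]^n]|\leq t_n$ for all $0<n<\omega$? What are the thresholds if we ask for stationary sets with few colours?
\end{question}

In our model, all degrees are as small as they can be. We do not know which other patterns are possible.

\begin{question}
Does $d_2(\kappa)<\infty$ imply $d_3(\kappa)<\infty$? Is $t_n<d_n(\kappa)<\infty$ consistent for some $n$?
\end{question}

Finally, Theorem \ref{theorem:lower} uses a colouring with infinitely many colours in order to obtain an admissible ideal, which Proposition \ref{proposition:triples} avoids for triples.

\begin{question}
Given $n\geq4$, is every inaccessible cardinal $\kappa$ with $\kappa\to[\kappa]^n_{t_n}$ weakly compact?
\end{question}

\end{document}
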